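\documentclass[fleqn,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cT}{\mathcal{T}}

\title{Equation of state from lattice QCD\\
without the $N_t^4$ growth of the statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A new integration path for the pressure of lattice QCD with physical quark
masses is presented. It acts only on block averages of the gluon and quark
fields. With $n$ blocks in the time direction, the number of independent
configurations needed is bounded by a multiple of $n^4$, whereas the integral
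method needs $N_t^4$ and its best variant $N_t^3$. This bound is
non-perturbative. The integration constant is shown to vanish exponentially
in $n$, at a rate independent of the lattice spacing, to all orders of
perturbation theory. If this decay persists beyond perturbation theory,
$O(\ln^5N_t)$ configurations suffice at fixed precision. The results are
analytic; no simulation is reported.
\end{abstract}

\section{Introduction}

The equation of state (EoS) of hot QCD enters the hydrodynamics of heavy ion
collisions and of the early universe. Katz~\cite{Katz}, reporting on work with
Aoki, Fodor and Szab\'o~\cite{AFKS}, presented it for physical quark masses on
$N_t=4$ and $6$ lattices. He named two obstacles: the light quarks, and the
continuum limit, whose cost he quoted as $a^{-13}$ in the lattice spacing $a$.

Physical masses have since become routine and continuum extrapolations exist,
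but the second obstacle remains. The pressure is a small difference of two
quartically divergent free energies. Its signal comes from momenta of the order
of the temperature $T$, while its noise comes from all momenta up to the
cutoff. The required number of independent configurations therefore grows as
$a^{-4}$, on top of the growing cost of each of them.

This paper addresses these four powers. For the lattice action of
Ref.~\cite{Katz} we construct a path to a reference theory in which every field
has a mass of order $nT$. The path leaves the short-distance action alone. We
prove that the statistical error along it contains no power of $a$
(Theorem~\ref{t:var}), and that the pressure of the reference theory is
exponentially small in $n$ to all orders of perturbation theory
(Theorem~\ref{t:end}). Beyond perturbation theory the second property remains
an assumption, which can be tested with the same method.

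\section{Lattice formulation}

On an $N_s^3N_t$ lattice, with $T=1/(N_ta)$, the partition function is
\be\label{e:Z}
Z=\int dU\,w_0(U),\qquad w_0=e^{-S_g}\prod_{f=u,d,s}\det(D+m_f)^{1/4}.
\ee
As in Ref.~\cite{Katz}, $S_g$ is the tree level Symanzik action,
\be
S_g=\frac{2}{g^2}\Big[\frac53\sum_{\rm plaquettes}(3-\re\tr U)
-\frac1{12}\sum_{\rm rectangles}(3-\re\tr U)\Big],
\ee
and $D$ is the staggered operator with a fixed number of stout
steps~\cite{stout}. It is anti-Hermitian and connects only sites of opposite
parity. We take $0<am_f\le1$.

The vacuum energy is subtracted on a lattice of temporal extent $N_0>N_t$:
\be\label{e:p}
\hat p\equiv\frac{p}{T^4}=N_t^4\left[\frac{\ln Z(N_t)}{N_s^3N_t}
-\frac{\ln Z(N_0)}{N_s^3N_0}\right].
\ee
The entropy density, energy density and speed of sound follow from
\be\label{e:thermo}
s=\frac{dp}{dT},\qquad \epsilon=Ts-p,\qquad c_s^2=\frac{dp}{d\epsilon}.
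\ee

The integral method~\cite{Engels} measures the derivatives of $\hat p$ with
respect to the bare parameters. For $\ln g^2$ the observable is $S_g$. At weak
coupling it is a quadratic form in about $24N_s^3N_t$ non-gauge modes, so its
variance is about $12N_s^3N_t$. Writing $z=(N_s/N_t)^3$, the variance of the
integrand of $\hat p$ from $N$ independent configurations is then of the order
of
\be\label{e:old}
\frac{12\,N_t^4}{zN}.
\ee

\section{Line of constant physics}

The continuum limit is taken by increasing $N_t$ at fixed $T$ and $z$, with $g$
and $m_f$ tuned along the line of constant physics (LCP). The usual integration
follows this line from coarse to fine lattices. The path below stays at one
lattice spacing, so each value of the pressure needs only one point of the LCP.

We use two standard properties of the line. By asymptotic freedom
$1/g^2=O(\ln N_t)$. Staggered masses renormalize multiplicatively, so $T/m_f$
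grows only as a power of $\ln N_t$.

\section{Previous results}

The Wuppertal--Budapest and HotQCD collaborations extrapolated the $2+1$ flavor
EoS to the continuum~\cite{WB,HotQCD}. The charm quark and higher temperatures
were added in Refs.~\cite{Nature,BPW}. Using shifted boundary
conditions~\cite{GM}, Bresciani, Dalla Brida, Giusti and Pepe obtained the
three-flavor entropy between 3 and 165~GeV with errors of
0.5--1\%~\cite{Bresciani}. For the approach to the continuum, the available
methods have the following limitations.

\begin{enumerate}
\item Integration in the bare coupling~\cite{WB,HotQCD,Nature,BPW} needs
$N\propto N_t^4$ by (\ref{e:old}). The non-equilibrium
version~\cite{Caselle} also changes the action at every site.

\item Shifted boundary conditions avoid the zero temperature lattices, but the
observable is still a bare local operator with a quartically divergent
variance. Ref.~\cite{Bresciani} moves the noisiest part to cheaper pure gauge
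runs. This lowers the cost without changing the exponent.

\item Endr\H{o}di, Fodor, Katz and Szab\'o interpolate between two boundary
conditions~\cite{EFKS}. Only one time slice is modified, which gives
$N\propto N_t^3$. This is the smallest exponent we know of for the lattice
pressure itself.

\item At a fixed flow time the gradient flow method~\cite{Suzuki,Flow} has a
finite variance. It needs matching coefficients, however, and its systematic
error vanishes only as a power of the smoothing length.

\item Learned field transformations reduce the variance of gluonic
insertions~\cite{Abbott}. We know of no bound on their behavior as $a\to0$.
\end{enumerate}

The construction below borrows several ideas. Integration to a pinned reference
system is the method of Frenkel and Ladd~\cite{FL}. Giving a mass only to soft
modes is the idea of an infrared regulator~\cite{Wetterich}. The block links are
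Ba{\l}aban's~\cite{BalabanAv}, with his logarithm replaced by the projection
used in stout smearing. Uniform decay of propagators with block mass terms is
due to him for gauge fields~\cite{BalabanProp}, and to Ba{\l}aban, O'Carroll
and Schor for fermions~\cite{BOS}; we give a short proof of the version we need.
What is new is the resulting estimator of the QCD pressure and the bounds on
its errors.

\section{New results with pinned block fields}

\subsection{Lattice action, integration path}

Divide the lattice into blocks $B(y)$ of $b^4$ sites, labeled by their corners
$y$. Here $b=2^k\ge2$ divides $N_s$, $N_t$ and $N_0$. Put
\be
\ell=ba,\qquad n=\frac{N_t}{b}=\frac1{\ell T}.
\ee
The number of blocks, $N_B$, is $zn^4$ on the finite temperature lattice and
larger on the subtraction lattice.

\paragraph{Block links.}
One blocking step doubles the lattice spacing. Measure distances in units of
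the current spacing. For $r\in\{0,1\}^4$ let $\Gamma_r(y)$ be the path from $y$
to $y+r$ that takes the directions in increasing order. Let $U^{(2)}_\mu(x)$ be
the product of the two links from $x$ to $x+2\hat\mu$. For $y$ with even
coordinates the new link is
\begin{align}
U'_\mu(y)&=\exp\Big(\frac1{16}\sum_r[W_r]_{TA}\Big)\,U^{(2)}_\mu(y),
\label{e:block}\\
W_r&=U(\Gamma_r(y))\;U^{(2)}_\mu(y+r)\;U(\Gamma_r(y+2\hat\mu))^{-1}\;
U^{(2)}_\mu(y)^{-1},\nonumber
\end{align}
where $[W]_{TA}$ is the traceless part of $(W-W^{-1})/2$. After $k$ steps we
obtain gauge covariant links $V_\mu(y)\in SU(3)$. Each depends only on the
original links in the two blocks that it joins.

\paragraph{Block quarks.}
A site $x\in B(y)$ is joined to $y$ through the corners of the nested blocks of
side $2a,4a,\dots,\ell$ that contain it. Each stage is a path $\Gamma_r$ made of
the links of that level. Let $\Omega(x)\in SU(3)$ be the resulting transporter,
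which carries the color index from $x$ to $y$. Define
\be
K_{xx'}=(2/b)^4\,\Omega(x)^\dagger\,\Omega(x')
\ee
if $x$ and $x'$ lie in the same block and all components of $(x-x')/a$ are even,
and $K_{xx'}=0$ otherwise. This is the covariant block average on each of the 16
sublattices. For every gauge field, $K$ is an orthogonal projector of rank
$48N_B$ that preserves the parity of the sites.

\paragraph{The path.}
For $0\le\lambda\le1$ set
\begin{align}
w_\lambda&=e^{-S_g-\lambda S_V}\prod_f(\det D_f)^{1/4},&
S_V&=\frac2{g^2}\sum_{y,\mu}\big(3-\re\tr V_\mu(y)\big),\label{e:path}\\
D_f&=D+m_f+m_f(e^{\lambda L_f}-1)K,&
L_f&=\ln\Big(1+\frac1{m_f\ell}\Big).\nonumber
\end{align}
At $\lambda=0$ this is (\ref{e:Z}). At $\lambda=1$ the block links are pinned
near unity and the block quarks have the extra mass $1/\ell$. We call this the
reference theory and denote its pressure (\ref{e:p}) by $\hat p_*$. The term
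$S_V$ is the action of a Higgs field on the block corners in unitary gauge.

Write $D_f=R+D$, where $R>0$ preserves parity. In the even-odd decomposition
\be
\det D_f=\det R_o\;\det\big(R_e+D_{eo}R_o^{-1}D_{eo}^\dagger\big)>0 ,
\ee
so there is no sign problem. The first factor does not depend on $U$, and
$R^{-1}$ is an explicit linear combination of $K$ and $1-K$. The rational hybrid
Monte Carlo algorithm thus applies. The blocking, its force and the application
of $K$ take $O(1)$ operations per site, since each level has 16 times fewer
sites than the previous one.

\paragraph{The estimator.}
The observable is
\be\label{e:O}
O_\lambda=\partial_\lambda\ln w_\lambda=-S_V+\sum_f\frac{L_f}4\re\Tr Y_f,
\qquad Y_f=m_fe^{\lambda L_f}KD_f^{-1}K .
\ee
Each trace is estimated by $\eta^\dagger Y_f\eta$ with one noise vector per
flavor. Its components, in an orthonormal basis of the range of $K$, are
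independent uniform phases.

Split $[0,1]$ into $N$ equal intervals. In each of them choose $\lambda$
uniformly, draw one configuration with weight $w_\lambda$, and measure
$O_\lambda$. All choices are independent. Let $\bar O$ be the average of the $N$
measurements. Doing this on both lattices gives
\be
E=n^4\left[\frac{\bar O}{N_B}\bigg|_{N_0}-\frac{\bar O}{N_B}\bigg|_{N_t}\right].
\ee

\subsection{Results}

\begin{theorem}\label{t:var}
For all couplings, masses and lattice sizes, the mean of $E$ is
$\hat p-\hat p_*$, and
\be\label{e:new}
\Var E\le\frac{2v\,n^4}{zN}+\frac{u^2n^8}{2N^2},\qquad
u=\frac{36}{g^2}+12\sum_fL_f,\quad v=u+3\sum_fL_f^2 .
\ee
\end{theorem}

This is to be compared with (\ref{e:old}): $N_t$ has been replaced by $n$. The
bound includes the subtraction, the noise of the traces and the error of the
$\lambda$ integration. It assumes nothing about correlation lengths or phase
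transitions.

\begin{theorem}\label{t:end}
At fixed lattice size and fixed $am_f$, the reference pressure has a weak
coupling expansion $\hat p_*\sim\sum_{j\ge0}g^{2j}p_j$. There is a constant
$\gamma>0$, the same in all orders, such that
\be\label{e:end}
|p_j|\le C_j\,b^{c_j}\,e^{-\gamma n}.
\ee
The constants $\gamma$, $C_j$ and $c_j$ do not depend on $b$, $n$, $N_s$, $N_0$
or the quark masses.
\end{theorem}

To turn these theorems into a cost estimate we need the non-perturbative form
of (\ref{e:end}):
\begin{quote}
(H) Along the LCP at a given $T$ there are constants $C$, $c$, $n_0$ and
$\gamma>0$ such that $|\hat p_*|\le CN_t^{c}e^{-\gamma n}$ for $n\ge n_0$.
\end{quote}

\begin{corollary}
Assume (H), fix $T$ and $z$, and let $0<\delta\le1$. With
$n=O(\ln(N_t/\delta))$ blocks and $N_t=2^kn$, $k\ge1$, the estimator $E$ gives
$p/T^4$ with root mean square error at most $\sqrt2\,\delta$ from
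\be\label{e:cost}
N=O\big(\delta^{-2}\ln^5(N_t/\delta)\big)
\ee
independent configurations on each of the two lattices.
\end{corollary}

\begin{proof}
By (H) such an $n$ makes $|\hat p_*|\le\delta$. By (\ref{e:new}) the variance is
at most $\delta^2$ if $N\ge4vn^4/(z\delta^2)$ and $N\ge un^4/\delta$. On the LCP
$1/g^2=O(\ln N_t)$ and $L_f=\ln(1+nT/m_f)=O(\ln n+\ln\ln N_t)$. Hence $u$ and
$v$ are $O(\ln(N_t/\delta))$.
\end{proof}

Suppose the statistical error is to match an $O(a^2)$ discretization error, so
that $\delta\propto N_t^{-2}$. The integral method then needs
$N\propto\delta^{-4}$ and the method of Ref.~\cite{EFKS} needs $\delta^{-7/2}$.
Eq.~(\ref{e:cost}) gives $\delta^{-2}$ up to logarithms, which is the Monte
Carlo rate of an observable with finite variance. At fixed $\delta$, and if an
independent configuration costs as much as in the undeformed theory, the
$a^{-13}$ of Ref.~\cite{Katz} becomes $a^{-9}$ up to logarithms. The gain
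carries over to $s$, $\epsilon$ and $c_s^2$ when (\ref{e:thermo}) is evaluated
with temperature steps that do not shrink with $a$.

Three limitations should be stated.

First, Theorem~\ref{t:end} does not imply (H), since the series is only
asymptotic and our $c_j$ grow with $j$. The reason to expect (H) is that the
expansion has no infrared problem: every mode has a mass of order $nT$, where
the coupling is weak for large $n$. The assumption is the usual locality of a
renormalization group transformation, here needed only near the trivial block
field. Ba{\l}aban constructed such localized effective actions for the pure
gauge theory in the small field approximation~\cite{BalabanRG}. The size of
$\hat p_*$ can also be monitored. At the same bare parameters, the estimates for
two block sizes differ on average by the difference of their reference
pressures, and Theorem~\ref{t:var} bounds the noise of this test.

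Second, we count independent configurations. Autocorrelations are not bounded,
and they could be large if the path crosses a Higgs-like transition.

Third, the constants are not optimized, and $v$ is a few hundred for physical
masses. The improvement is in the exponent. We do not claim a saving on the
lattices in use today.

\subsection{Statistical error: proof of Theorem~\ref{t:var}}

The mean of $\bar O$ is
$\int_0^1\langle O_\lambda\rangle_\lambda\,d\lambda
=\ln Z_{\lambda=1}-\ln Z_{\lambda=0}$. Since $N_t^4/(N_s^3N_t)=n^4/N_B$ on the
first lattice, and likewise on the second, (\ref{e:p}) gives the mean of $E$.

For the variance we show that $O_\lambda$ is bounded and increases with
$\lambda$ on every configuration. Write $D_f=R^{1/2}(1+iX)R^{1/2}$, where
$iX=R^{-1/2}DR^{-1/2}$, so that $X$ is Hermitian. On the range of $K$ the
operator $R$ equals $m_fe^{\lambda L_f}$. On this space, therefore,
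\be
Y_f=K(1+iX)^{-1}K=\tfrac12(1+\mathcal C),\qquad
\mathcal C=K\,\frac{1-iX}{1+iX}\,K,\qquad\|\mathcal C\|\le1 .
\ee
It follows that $\|Y_f\|\le1$ and $0\le\re\Tr Y_f\le48N_B$. Differentiating
(\ref{e:O}) gives
\be
\partial_\lambda Y_f=L_f(Y_f-Y_f^2)=\tfrac14L_f(1-\mathcal C^2).
\ee
The trace of the right hand side has a non-negative real part, so
$\partial_\lambda O_\lambda\ge0$.

In $SU(3)$ we have $0\le3-\re\tr V\le9/2$, and there are four links per block.
Thus $0\le S_V\le36N_B/g^2$. All values of $O_\lambda$ lie in one interval of
length $uN_B$, independent of $\lambda$.

Let $F(\lambda)=\langle O_\lambda\rangle_\lambda$. Then
$F'=\Var_\lambda O_\lambda+\langle\partial_\lambda O_\lambda\rangle_\lambda
\ge\Var_\lambda O_\lambda$. Hence $F$ is non-decreasing and
\be\label{e:intvar}
\int_0^1\Var_\lambda O_\lambda\;d\lambda\le F(1)-F(0)\le uN_B .
\ee

The noise of one trace is
\be
\big\langle|\eta^\dagger Y_f\eta-\Tr Y_f|^2\big\rangle_\eta
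=\sum_{i\ne j}|(Y_f)_{ij}|^2\le48N_B .
\ee
The traces thus add at most $3N_B\sum_fL_f^2$ to the variance of a measurement.

Let $\Delta_i$ be the increase of $F$ over the $i$th interval. By the law of
total variance, the $i$th measurement has a variance of at most
\be
3N_B\sum_fL_f^2+N\Delta_i+\tfrac14\Delta_i^2 .
\ee
The three terms come from $\eta$, from $U$ and from the choice of $\lambda$. As
$\Delta_i\ge0$ and $\sum_i\Delta_i\le uN_B$, we get
\be
\Var\bar O\le\frac{vN_B}{N}+\frac{u^2N_B^2}{4N^2}.
\ee
Multiplying by $n^8/N_B^2$, using $N_B\ge zn^4$ and adding the two lattices
gives (\ref{e:new}). \qed

\subsection{Integration constant: proof of Theorem~\ref{t:end}}

In this subsection $\lambda=1$ and $\ell=1$, so $a=1/b$ and $D_f=D+m_f+K$. We
call a bound \emph{polynomial} if it has the form $Cb^c$, with constants that
may depend on the order of the expansion.

\paragraph{Step 1: the expansion.}
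The weight is invariant under gauge transformations that equal unity at the
block corners. We use them to set the links of a spanning tree in each block to
unity, with the same tree in all blocks. The Jacobian is trivial.

In this axial gauge $S_g+S_V$ has the unique minimum $U=1$. To see this, note
that $3-\re\tr U$ is half the squared Hilbert--Schmidt norm of $1-U$. The term
of a rectangle is therefore at most twice the sum of the terms of its two
plaquettes. Every plaquette lies in four rectangles, and
$\frac53-\frac8{12}=1$, so $S_g$ is at least the Wilson action. Hence $S_g\ge0$,
with equality only for flat fields. For a flat field all $W_r$ equal unity and
$V$ is the straight product of links. Then $S_V=0$ makes all holonomies between
corners trivial, which in the axial gauge means $U=1$.

Put $U=\exp(igaA)$ on the remaining links, with $A=A^cT^c$ and
$\tr T^cT^d=\delta^{cd}/2$. The Hessian is positive by Steps 2 and 3, so
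Laplace's method applies. Constants and $\ln g$ terms proportional to $N_B$
cancel in (\ref{e:p}). The coefficient $p_0$ comes from Gaussian determinants.
Each further $p_j$ comes from finitely many connected vacuum diagrams, with a
factor $1/4$ for the quark loops of each flavor.

The vertices come from $S_g$, $S_V$, $D$, $K$ and the Haar measure. Each is a
sum over blocks of translates of one term of range $O(1)$. Their coefficients
are polynomially bounded. For $S_g$, $D$ and the measure this is clear. The map
(\ref{e:block}) is analytic near unity. It sends complex links with
$\|\ln U\|\le\xi\le\xi_0$ to links with $\|\ln U'\|\le C\xi$, where $\xi_0$ and
$C$ are the same on all levels. So $V$, $\Omega$ and $\Omega^{-1}$ are analytic
and bounded for $\|\ln U\|\le\xi_0C^{-k}$. This radius is an inverse power of
$b$, and Cauchy's estimate gives the claim.

\paragraph{Step 2: the quadratic action.}
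We treat one color component. Fine fields have the norm
$\|f\|^2=a^4\sum_x|f(x)|^2$, and block fields have
$|\phi|^2=\sum_y|\phi(y)|^2$. Let $\nabla_\mu$ be the forward difference
quotient. Let $d$ and $d_c$ be the exterior derivatives of the fine and the
block lattice, so $(d\omega)_\mu=\nabla_\mu\omega$ and
$(dA)_{\mu\nu}=\nabla_\mu A_\nu-\nabla_\nu A_\mu$ for $\mu<\nu$. Define
\be
Q_0f(y)=a^4\!\!\sum_{x\in B(y)}\!\!f(x),\qquad
J_\mu f(x)=a\sum_{i=0}^{b-1}f(x+ia\hat\mu),\qquad
(QA)_\mu=Q_0J_\mu A_\mu .
\ee
Then $Q_0^\dagger$ is an isometry, $\Pi=Q_0^\dagger Q_0$ projects on the
functions that are constant on blocks, and $Qd=d_cQ_0$.

To first order in $A$,
\be\label{e:lin}
\ln V=ig\,(QA-d_c\Phi A),\qquad(\Phi\,d\omega)(y)=Q_0\omega(y)-\omega(y),
\ee
where $(\Phi A)(y)$ is a linear function of the links inside $B(y)$. This
follows by induction on the level. One linearized step (\ref{e:block}) gives the
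average of the 16 straight two-link paths, minus the block gradient of the
average line integral along the $\Gamma_r$. The straight averages of successive
levels compose to $Q$. Starting from zero, $\Phi$ is replaced at each step by
the average over $r$ of $\Phi(y+r)$ plus the line integral of the current field
along $\Gamma_r(y)$. For a pure gauge that integral is $\omega(y+r)-\omega(y)$,
which gives the second relation.

The quadratic part of $S_g+S_V$ is thus
$\frac12S_2(A)+\frac12|QA-d_c\Phi A|^2$, with
\be
S_2(A)=\|dA\|^2+\frac{a^2}{12}\sum_{\mu<\nu}
\big(\|\nabla_\mu(dA)_{\mu\nu}\|^2+\|\nabla_\nu(dA)_{\mu\nu}\|^2\big).
\ee
Now replace $\Phi A$ by an independent block field $\phi$ and release the axial
gauge. The action becomes invariant under
$(A,\phi)\to(A+d\omega,\phi+Q_0\omega)$ for all $\omega$. By (\ref{e:lin}),
$\phi-\Phi A$ changes by $\omega(y)$. Each orbit therefore contains exactly one
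point with $\phi=\Phi A$ and $A=0$ on the trees. It is reached with
\be
\omega(x)=(\Phi A-\phi)(y)-\int_y^xA,\qquad x\in B(y),
\ee
where the integral runs along the tree. Its gauge field $A^{\rm ax}$ is a linear
function of $\chi=(A,\phi)$ with range $O(1)$ and polynomial coefficients.

We fix the gauge instead with $G=d^\dagger A+\frac14Q_0^\dagger\phi$ and define
$H$ by
\be
\langle\chi,H\chi\rangle=S_2(A)+|QA-d_c\phi|^2+\|G\|^2 .
\ee
A gauge transformation shifts $G$ by $H_{\rm gh}\,\omega$, where
$H_{\rm gh}=d^\dagger d+\frac14\Pi$. The change of variables from $\chi$ to
$(A^{\rm ax},\omega)$ is triangular, and its Jacobian is a constant to the power
$N_B$. Integration over $\omega$ then shows two things. The axial gauge
propagator is the covariance of $A^{\rm ax}$ when $\chi$ has covariance
$H^{-1}$. The Gaussian partition function is
$\det H_{\rm gh}\,(\det H)^{-1/2}$, up to a constant to the power $N_B$.

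\paragraph{Step 3: the gap.}
The following bounds hold on the finite lattices and on the cylinder, by which
we mean the lattice with infinite temporal extent.

\begin{lemma}
For every $b$ we have $H\ge\frac1{16}$, $H_{\rm gh}\ge\frac14$ and, at $U=1$,
$D_f^\dagger D_f\ge\frac14$.
\end{lemma}

\begin{proof}
The Neumann Laplacian of a cube with $q\ge2$ sites per side and spacing $1/q$
has the gap $4q^2\sin^2(\pi/2q)\ge4$. Hence
\be\label{e:poinc}
\|(1-\Pi)f\|\le\tfrac12\|\nabla f\| ,
\ee
which gives the bound on $H_{\rm gh}$.

For the quarks, $\|D\psi\|^2$ is the squared norm of the gradient on the
sublattices of spacing $2a$. The same gap gives
$\|(1-K)\psi\|\le\frac12\|D\psi\|$; for $b=2$ this is trivial, as $K=1$. Let
$\|\psi\|=1$ and $t=\|D_f\psi\|$. The real part of
$\langle\psi,D_f\psi\rangle$ gives $\|K\psi\|^2\le t$. Also
$\|D\psi\|\le\|(D+m_f)\psi\|\le t+\sqrt t$. Thus
$1\le t+\frac14(t+\sqrt t)^2$, which is false for $t\le\frac12$.

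For $H$ put $\sigma=QA-d_c\phi$. Since $S_2\ge\|dA\|^2$ and
$\|dA\|^2+\|d^\dagger A\|^2=\|\nabla A\|^2$,
\be\label{e:H1}
\langle\chi,H\chi\rangle\ge\|\nabla A\|^2+|\sigma|^2+\tfrac1{16}|\phi|^2
+\tfrac12\langle A,dQ_0^\dagger\phi\rangle .
\ee
The field $dQ_0^\dagger\phi$ lives on the links between blocks. The scalar
product therefore equals $\langle\bar A,d_c\phi\rangle$, where $\bar A_\mu(y)$
is the average of $A_\mu$ over the links from $B(y)$ to $B(y+\hat\mu)$.

We claim that $|\bar A-QA|\le\|\nabla A\|$. On each line in the direction $\mu$,
$Q$ averages over the links $i=0,\dots,2b-2$, with weights symmetric about the
link $i=b-1$ that enters $\bar A$. Each side has a total weight below
$\frac12$ and a length below one. By the Cauchy--Schwarz inequality,
$|A_\mu(i)-A_\mu(b-1)|^2$ is at most the sum of $a|\nabla_\mu A_\mu|^2$ over the
side that contains $i$. As $y$ varies, the left sides do not overlap, and
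neither do the right sides. Averaging over the lines by Jensen's inequality and
summing over $y$ and $\mu$ proves the claim.

Write $\bar A=d_c\phi+\sigma+(\bar A-QA)$. Then
\be
\langle\bar A,d_c\phi\rangle\ge\tfrac12|d_c\phi|^2
-\tfrac12|\sigma+\bar A-QA|^2
\ge\tfrac12|d_c\phi|^2-|\sigma|^2-\|\nabla A\|^2 ,
\ee
and (\ref{e:H1}) becomes
\be\label{e:H2}
\langle\chi,H\chi\rangle\ge\tfrac12\|\nabla A\|^2+\tfrac12|\sigma|^2
+\tfrac14|d_c\phi|^2+\tfrac1{16}|\phi|^2 .
\ee
Finally, $A_\mu=(1-J_\mu)A_\mu+(1-\Pi)J_\mu A_\mu+Q_0^\dagger(QA)_\mu$. The
first two terms have norms of at most $\frac12\|\nabla A_\mu\|$ each, by the
definition of $J_\mu$ and by (\ref{e:poinc}). So
\be
\|A\|^2\le(\|\nabla A\|+|QA|)^2\le3\big(\|\nabla A\|^2+|\sigma|^2+|d_c\phi|^2\big).
\ee
With (\ref{e:H2}) this gives $\|A\|^2+|\phi|^2\le16\langle\chi,H\chi\rangle$.
\end{proof}

\paragraph{Step 4: exponential decay.}
We work on the cylinder and use the argument of Combes and Thomas~\cite{CT}.
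Each operator in the Lemma is a sum of squares, $\cT^\dagger\cT$, with
$\|\cT\chi\|\ge\frac14\|\chi\|$. Apart from the mass term, which has range zero,
$\cT$ consists of two kinds of pieces. Fine lattice differences have size $O(b)$
and range $O(1/b)$. Block operators have size $O(1)$ and range $O(1)$. Here the
size is the norm of the operator whose kernel is the absolute value of the
given one.

Let $\rho$ be a bounded function of the position with Lipschitz constant one,
and let $\cT_\kappa=e^{\kappa\rho}\cT e^{-\kappa\rho}$. Conjugation changes a
piece by at most its size times $e^{|\kappa|\cdot{\rm range}}-1$. Thus
$\|\cT_\kappa-\cT\|\le C|\kappa|$ for $|\kappa|\le1$, with $C$ independent of
$b$ and $m_f$. Fix $0<\kappa\le1$ with $C\kappa\le\frac1{20}$. Then
\be
\re\langle\chi,e^{\kappa\rho}\cT^\dagger\cT e^{-\kappa\rho}\chi\rangle
=\re\langle\cT_{-\kappa}\chi,\cT_\kappa\chi\rangle
\ge\big(1-\tfrac8{20}-\tfrac{16}{400}\big)\|\cT\chi\|^2
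\ge\tfrac1{32}\|\chi\|^2 .
\ee
The final lower bound also holds for $\mathcal H_t=t\,\cT^\dagger\cT+1-t$ with
$0\le t\le1$. So $\|e^{\kappa\rho}\mathcal H_t^{-1}e^{-\kappa\rho}\|\le32$.
Choose for $\rho$ the distance from one point, cut off at a large value. In an
orthonormal position basis this gives
\be\label{e:decay}
|\mathcal H_t^{-1}(x,x')|\le32\,e^{-\kappa\,{\rm dist}(x,x')}.
\ee
The quark propagator is $(D_f^\dagger D_f)^{-1}D_f^\dagger$. It and the axial
gauge propagator arise from (\ref{e:decay}) by applying operators of range
$O(1)$ and polynomial size. Both decay at the rate $\kappa$, with polynomial
prefactors.

\paragraph{Step 5: the dependence on the temporal extent.}
We use the standard winding argument for massive theories~\cite{Luscher}. For
temporal extent $n$, a propagator is the sum of its cylinder images, shifted by
integer multiples of $n$ and with alternating signs for quarks. The Gaussian
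determinants can be treated as diagrams with one vertex and one line, because
\be
\ln\det\cT^\dagger\cT=\int_0^1dt\;\Tr\,(\cT^\dagger\cT-1)\mathcal H_t^{-1}
\ee
and $\ln\det D_f=\frac12\ln\det D_f^\dagger D_f$.

In a connected diagram choose a spanning tree. The image sums of the tree lines
let us lift all vertices to the cylinder, with one vertex kept in a fundamental
domain. Every other line carries a winding number. The terms in which all
winding numbers vanish add up to $N_B$ times a quantity that does not depend on
$n$. They cancel in (\ref{e:p}).

In any other term, some line closes a loop with the tree whose net temporal
displacement is at least $n$. The distances spanned by the lines, measured
between the blocks of their vertices, then add up to at least $n$. Half of the
decay rate yields a factor $e^{-\kappa n/2}$. The other half makes the sums over
the tree displacements and the winding numbers converge, uniformly in $n$ and
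$N_s$. The sums inside the blocks, the vertices and the prefactors are
polynomial.

The winding terms are thus bounded by $N_BC_jb^{c_j}e^{-\kappa n/2}$. The same
bound holds on the subtraction lattice, which is longer. Eq.~(\ref{e:p}) gives
$|p_j|\le2C_jb^{c_j}n^4e^{-\kappa n/2}$. After enlarging $C_j$ this is
(\ref{e:end}) with $\gamma=\kappa/3$. \qed

\section{Summary}

Existing determinations of the lattice pressure need a number of configurations
that grows as $N_t^4$, or at best as $N_t^3$. The noise responsible for this
comes from modes at the cutoff.

We presented an integration path that pins block links and gives a mass to
block quarks, at fixed bare parameters. It starts from the action of
Ref.~\cite{Katz} with physical quark masses, and it needs no $\beta$ function
and no matching coefficient. Its statistical error was bounded
non-perturbatively, with the number of blocks $n$ in the place of $N_t$. Its
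integration constant was shown to be exponentially small in $n$ to all orders of
perturbation theory. If this holds beyond perturbation theory, the required
statistics grows only logarithmically towards the continuum limit.

Two tasks remain: a non-perturbative proof of (H), and a simulation that
measures the decay rate, the autocorrelations and the value of $N_t$ above which
the new path is cheaper.

\begin{thebibliography}{99}
\bibitem{Katz} S.D. Katz, \emph{Equation of state from lattice QCD},
hep-ph/0511166.
\bibitem{AFKS} Y. Aoki, Z. Fodor, S.D. Katz and K.K. Szab\'o,
JHEP 01 (2006) 089.
\bibitem{stout} C. Morningstar and M. Peardon, Phys. Rev. D 69 (2004) 054501.
\bibitem{Engels} J. Engels, J. Fingberg, F. Karsch, D. Miller and M. Weber,
Phys. Lett. B 252 (1990) 625.
\bibitem{WB} S. Bors\'anyi et al., Phys. Lett. B 730 (2014) 99.
\bibitem{HotQCD} A. Bazavov et al., Phys. Rev. D 90 (2014) 094503.
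\bibitem{Nature} S. Bors\'anyi et al., Nature 539 (2016) 69.
\bibitem{BPW} A. Bazavov, P. Petreczky and J.H. Weber,
Phys. Rev. D 97 (2018) 014510.
\bibitem{GM} L. Giusti and H.B. Meyer, Phys. Rev. Lett. 106 (2011) 131601.
\bibitem{Bresciani} M. Bresciani, M. Dalla Brida, L. Giusti and M. Pepe,
arXiv:2501.11603.
\bibitem{Caselle} M. Caselle, A. Nada and M. Panero,
Phys. Rev. D 98 (2018) 054513.
\bibitem{EFKS} G. Endr\H{o}di, Z. Fodor, S.D. Katz and K.K. Szab\'o,
arXiv:0710.4197.
\bibitem{Suzuki} H. Suzuki, PTEP 2013 (2013) 083B03.
\bibitem{Flow} M. Asakawa et al., arXiv:1312.7492;
Y. Taniguchi et al., Phys. Rev. D 96 (2017) 014509.
\bibitem{Abbott} R. Abbott et al., arXiv:2603.02984.
\bibitem{FL} D. Frenkel and A.J.C. Ladd, J. Chem. Phys. 81 (1984) 3188.
\bibitem{Wetterich} C. Wetterich, Phys. Lett. B 301 (1993) 90.
\bibitem{BalabanAv} T. Ba{\l}aban, Commun. Math. Phys. 98 (1985) 17.
\bibitem{BalabanProp} T. Ba{\l}aban, Commun. Math. Phys. 95 (1984) 17;
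96 (1984) 223.
\bibitem{BOS} T. Ba{\l}aban, M. O'Carroll and R. Schor,
J. Math. Phys. 32 (1991) 3199.
\bibitem{BalabanRG} T. Ba{\l}aban, Commun. Math. Phys. 109 (1987) 249;
116 (1988) 1.
\bibitem{CT} J.M. Combes and L. Thomas, Commun. Math. Phys. 34 (1973) 251.
\bibitem{Luscher} M. L\"uscher, Commun. Math. Phys. 104 (1986) 177.
\end{thebibliography}

\end{document}
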